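\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Fk}{\mathcal F_k}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\title{Sharp center-uniform uncertainty for the Dunkl transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the Logvinenko--Sereda inequality for the Dunkl transform with
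Kovrijkine's constant $(2/\gamma)^{C(1+LN)}$, uniformly in the center of
the spectral ball. It follows from an explicit observation inequality
that allows several centers and arbitrary nondecreasing weights with
divergent logarithmic integral. In $L^p$, uniformity in the center holds
exactly below an explicit critical exponent $p_k>2$, and we find the sharp
growth of the constant for $p\ge p_k$. We also show that Euclidean fractal
uncertainty bounds pass to the Dunkl transform with a logarithmic loss.
\end{abstract}

\section{Introduction}
\subsection{Notation}
Let $R\subset\R^d$ be a finite reduced root system, $R_+$ a positive
subsystem, and $k\ge0$ an invariant multiplicity. Roots with $k_\alpha=0$
do not affect the transform. We delete them, normalize the others by
$|\alpha|=1$, and let $G$ be the group generated by their reflections
$\sigma_\alpha$. Put $\gamma_k=\sum_{\alpha\in R_+}k_\alpha$ and
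\[
 w(x)=\prod_{\alpha\in R_+}|\ip\alpha x|^{2k_\alpha},\qquad
 \Omega_t(x)=\prod_{\alpha\in R_+}(t+|\ip\alpha x|)^{2k_\alpha},\qquad
 \delta(x)=\min_{\alpha\in R}|\ip\alpha x|.
\]
Thus $\delta$ is the distance to the walls. Let $d\mu_k=w\,dx$, let
$\|\cdot\|_{p,k}$ be the norm or quasinorm of $L^p_k=L^p(\mu_k)$, and let
$\Fk$ be the unitary Dunkl transform. We write $B_r=B(0,r)$,
$Q_L=[-L/2,L/2]^d$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and
$d_\Lambda(\xi)=\dist(\xi,\Lambda)$. Unless stated otherwise, constants
depend only on $d,R,k$, and on $p$ when it occurs.

\subsection{Uncertainty principles and main results}
\begin{definition}
Let $0<\gamma\le1$ and $L>0$. A measurable set $E$ is
\emph{$(\gamma,L)$-thick} for a measure $\mu$ if
$\mu(E\cap Q)\ge\gamma\mu(Q)$ for all translates $Q$ of $Q_L$. When no
measure is named, $\mu$ may be either Lebesgue measure or $\mu_k$.
\end{definition}

By the Logvinenko--Sereda theorem \cite{LS}, a function with Fourier
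spectrum in a ball of radius $N$ is controlled by its restriction to a
thick set. Kovrijkine \cite{Kov} found the optimal form
$(2/\gamma)^{C(1+LN)}$ of the constant. Jaye and Mitkovski \cite{JM}
replaced compact spectrum by decay against a \emph{unique continuation
weight}. This is a nondecreasing lower semicontinuous
$W:[0,\infty)\to[1,\infty]$ with $W(0)=1$ that grows faster than every
power, has $\log W(e^s)$ convex for $s\ge0$, and satisfies
\begin{equation}\label{eq:log}
 \int_0^\infty\frac{\log W(t)}{1+t^2}\,dt=\infty.
\end{equation}

For the Fourier transform the center of the spectrum is removed by
modulation, which has no Dunkl counterpart. For the Fourier--Bessel
transform, Ghobber and Jaming \cite{GJ} treated spectra $[0,N]$, and Jaye
and Sethi \cite{JS} treated unit intervals in arbitrary position. For
general $R$, Zhao, Wei and Duan \cite{ZWD} obtained a constant
$e^{C(E)(1+N)}$ for balls centered at the origin. Zhao and Duan
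\cite[Theorem 1.4]{ZD} then proved that, for a unique continuation weight,
\[
 \|W(|\cdot-\eta|)\Fk f\|_{2,k}\le C_W\|f\|_{2,k}
 \quad\Longrightarrow\quad
 \|f\|_{2,k}\le C(W,C_W,\gamma,L)\|\one_Ef\|_{2,k}
\]
uniformly in $\eta$. Their constant comes from a compactness argument,
which gives no rate in the bandwidth or in $\gamma$. Our main result
supplies the rate, under a weaker hypothesis.

\begin{theorem}\label{thm:main}
There is $C_0=C_0(d,R,k)$ with the following property. Let
$\Lambda\subset\R^d$ consist of $n\ge1$ points, let $E$ be
$(\gamma,L)$-thick, and let $L^{-1}\le N_1\le\dots\le N_K<\infty$ satisfy
\begin{equation}\label{eq:sum}
 \sum_{m=1}^K\frac1{N_m}\ge C_0^{\,n}L.
\end{equation}
If $f\in L^2_k$ and
\begin{equation}\label{eq:hyp}
 \bigl\|\min\{d_\Lambda/N_m,\,2/\gamma\}^m\,\Fk f\bigr\|_{2,k}\le\|f\|_{2,k}
 \qquad(1\le m\le K),
\end{equation}
then $\|f\|_{2,k}\le(2/\gamma)^K\|\one_Ef\|_{2,k}$.
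\end{theorem}

The constant sequence $N_m=\max(N,1/L)$ gives, for every $\eta\in\R^d$,
\begin{equation}\label{eq:kov}
 \supp\Fk f\subset\overline{B(\eta,N)}\quad\Longrightarrow\quad
 \|f\|_{2,k}\le(2/\gamma)^{C(1+LN)}\|\one_Ef\|_{2,k}.
\end{equation}
For weights we obtain the following.

\begin{corollary}\label{cor:W}
Let $\Lambda,E$ be as above, let $W:[0,\infty)\to[1,\infty]$ be
nondecreasing, and suppose that
$\|W(d_\Lambda)\Fk f\|_{2,k}\le C_W\|f\|_{2,k}$ with $C_W\ge1$.
\begin{enumerate}[label=(\alph*)]
\item We have $\|f\|_{2,k}\le e^K\|\one_Ef\|_{2,k}$ for every integer
$K\ge1$ such that
\[
 \int_{1/L}^\infty\min\Bigl\{K,\log_+\frac{W(t)}{C_W}\Bigr\}\frac{dt}{t^2}
 \ge C^nL\log\frac e\gamma .
\]
Such a $K$ exists whenever \eqref{eq:log} holds. If \eqref{eq:log} fails
and $\gamma<1$, then for some $C_W$ there is no observation inequality.
\item Let $M_m=\sup_t t^m/W(t)$. We have
$\|f\|_{2,k}\le(2/\gamma)^K\|\one_Ef\|_{2,k}$ whenever
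\[
 \sum_{m=1}^K\min\{L,(C_WM_m)^{-1/m}\}\ge C_0^{\,n}L.
\]
For a unique continuation weight such a $K$ exists, so the constant is
polynomial in $1/\gamma$.
\end{enumerate}
\end{corollary}

Outside $L^2$ the center can matter. Let $R_1,\dots,R_s$ be the irreducible
components of $R$. Let $r_j$ be the rank of $R_j$, and put
$\kappa_j=\sum_{\alpha\in R_j\cap R_+}k_\alpha$ and $p_j=2+r_j/\kappa_j$.
Define $p_k=\min_jp_j$ and
\[
 \Theta_p(\lambda)=\prod_{j=1}^s\theta_j,\qquad
 \theta_j=\begin{cases}1,&p<p_j,\\
 (\log(e+\lambda))^{1/p},&p=p_j,\\
 (1+\lambda)^{\kappa_j(1-p_j/p)},&p>p_j.\end{cases}
\]
The \emph{spectrum} of a function of at most polynomial growth is the
support of its distributional Dunkl transform.

\begin{theorem}\label{thm:Lp}
Let $0<p\le\infty$, let $\Lambda\subset\overline B_\lambda$ consist of $n$
points, and let $E$ be $(\gamma,L)$-thick. If $f\in L^p_k$ has at most
polynomial growth and spectrum in $\Lambda+\overline B_N$, then
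\begin{equation}\label{eq:Lp}
 \|f\|_{p,k}\le\Theta_p(L\lambda)\,(2/\gamma)^{C^n(1+LN)}\,\|\one_Ef\|_{p,k}.
\end{equation}
Both factors are sharp for $n=1$, in the following sense.
\begin{enumerate}[label=(\roman*)]
\item Given $\gamma<1$ and $L,N>0$, there are a $(\gamma,L)$-thick set $E$
and $c>0$ with this property: for each $\lambda$, some $f\ne0$ with
spectrum in a ball $\overline{B(\eta,N)}$, $|\eta|=\lambda$, satisfies
$\|f\|_{p,k}\ge c\,\Theta_p(L\lambda)\|\one_Ef\|_{p,k}$.
\item If $\gamma\le1/4$ and $LN\ge C$, there are a Lebesgue
$(\gamma,L)$-thick set $E$ and $f\ne0$ with spectrum in $\overline B_N$
such that $\|f\|_{p,k}\ge(2/\gamma)^{cLN}\|\one_Ef\|_{p,k}$.
\end{enumerate}
In particular, for $k\ne0$ the center-uniform Logvinenko--Sereda theorem
holds in $L^p_k$ if and only if $p<p_k$.
\end{theorem}

The second theorem of \cite{ZD} is a fractal uncertainty principle. Its
exponent depends on $R$, on $k$, and on the ineffective constant above. We
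replace it by a comparison that needs no assumption on the sets. Let
$\mathcal F_0$ be the Fourier transform and $r=\dim\operatorname{span}R$.

\begin{theorem}\label{thm:FUP}
Let $0<h<1$, and let $X\subset[-1,1]^d$ and $Y\subset[-h^{-1},h^{-1}]^d$ be
measurable. For every $M>0$,
\[
 \|\one_X\Fk^{-1}\one_Y\|_{L^2_k\to L^2_k}\le
 C_M\Bigl(\log^{r/2}(2/h)\,\max_{g\in G}
 \|\one_X\mathcal F_0^{-1}\one_{gY}\|_{L^2\to L^2}+h^M\Bigr).
\]
\end{theorem}

Suppose that $X$ is $\nu$-porous on balls from scales $h$ to $1$, and $Y$
is $\nu$-porous on lines from scales $1$ to $h^{-1}$. Each $gY$ is then
porous in the same way, and is covered by boundedly many translates of
$[-h^{-1},h^{-1}]^d$. Cohen's theorem \cite{Cohen} bounds the maximum by
$Ch^{\beta_0}$, where $\beta_0>0$ depends only on $\nu$ and $d$. Hence
\cite[Theorem 1.5]{ZD} holds with every $\beta<\beta_0$, whatever $R$ and
$k$ are.

\subsection{Main contributions}
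Compared with \cite{ZD}, the observation constant is explicit, and it has
the optimal form for spectral balls. Convexity and superpolynomial growth
of the weight are no longer assumed, several centers are allowed, and the
problem for balls is solved for all $0<p\le\infty$. The exponential
dependence on $n$ in \eqref{eq:sum} cannot be avoided
(Proposition~\ref{prop:n}). We do not claim that the dependence on $n$ in
\eqref{eq:Lp}, or the logarithm in Theorem~\ref{thm:FUP}, is optimal.

\subsection{Proof strategy}
Away from the walls, $\sqrt w f$ is, on each segment, a sum of exponentials
with frequencies from $G\Lambda$ and slowly varying coefficients. We derive
this from the first-order system of R\"osler and de Jeu \cite{RdJ}, which
is also used in \cite{ZD}, by Levinson's method. Several frequencies occur
even for one center. Kovrijkine's estimate for several intervals \cite{Kov}
has an exponent that grows with $1/\gamma$, so it cannot give
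\eqref{eq:kov}. We prove instead an inequality of Tur\'an--Nazarov type
\cite{Naz} with variable coefficients. We then iterate it in the manner of
the quasianalyticity arguments of Bang and Beurling; see \cite{NSV,Koosis}.

The walls are handled by the unitary group with symbol $e^{i\ip y\xi}$. It
has finite propagation speed, it carries mass away from the walls, and its
dependence on $y$ is governed by the ordinary Fourier transform. We also
use the kernel estimate of Chang, Li, Wen and Wu \cite{CLWW}. The final
summation over good cubes follows \cite{Kov,JM,ZD}.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} lists the tools. Section~\ref{sec:main} proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:W}. Sections~\ref{sec:Lp}
and~\ref{sec:FUP} prove Theorems~\ref{thm:Lp} and~\ref{thm:FUP}. The
appendix gives an independent proof of the kernel estimate.

\section{Preliminaries}\label{sec:prelim}
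\subsection{Dunkl analysis}
We refer to \cite{Ros} for the basic theory. The Dunkl operators are
\[
 T_vf(x)=\partial_vf(x)+\sum_{\alpha\in R_+}k_\alpha\ip\alpha v
 \frac{f(x)-f(\sigma_\alpha x)}{\ip\alpha x}.
\]
The Dunkl kernel is symmetric and satisfies
$T_vE_k(i\cdot,\xi)=i\ip v\xi E_k(i\cdot,\xi)$,
$E_k(gx,gy)=E_k(x,y)$ and $E_k(tx,y)=E_k(x,ty)$. The inverse transform is
$\Fk^{-1}\phi(x)=c_k\int E_k(ix,\xi)\phi(\xi)\,d\mu_k(\xi)$. Put
\[
 \Phi(x,\xi)=\sqrt{w(x)w(\xi)}\,E_k(ix,\xi),\qquad \Phi_g(x)=\Phi(x,g\xi).
\]
Off the walls, the eigenvalue equation becomes
\begin{equation}\label{eq:system}
 \partial_v\Phi_g=i\ip v{g\xi}\Phi_g+
 \sum_{\alpha\in R_+}k_\alpha\frac{\ip\alpha v}{\ip\alpha x}\Phi_{\sigma_\alpha g}.
\end{equation}
The next estimate is \cite[Proposition 1.2]{CLWW}, rescaled by
homogeneity. For fixed regular $\xi$ it is due to Langen \cite{Lan}.

\begin{proposition}\label{prop:kernel}
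For all $x$ and all $\xi\ne0$ we have
$w(\xi)\,\Omega_{1/|\xi|}(x)\,|E_k(ix,\xi)|^2\le C$. In particular,
$|\Phi|\le C$.
\end{proposition}

Let $PW_a$ be the space of entire functions with
$|\psi(z)|\le C_M(1+|z|)^{-M}e^{a|\operatorname{Im}z|}$ for all $M$. The
transform $\Fk$ maps the smooth functions supported in $\overline B_a$ onto
$PW_a$ \cite[Theorem 4.10]{deJ}. The support theorem for Dunkl translations
\cite[Theorem 1.7]{DH} implies that
\begin{equation}\label{eq:support}
 \supp\Fk(\psi f)\subset G\supp\Fk f+\overline B_a
 \qquad(\psi\in PW_a,\ f\in L^2_k);
\end{equation}
see \cite[Lemma 2.2]{ZD}. By duality this also holds for $f$ of polynomial
growth. Fix $\chi\in PW_1$ with $|\chi|\ge1$ on $Q_1$. For $z\in\Z^d$ put
$\chi_z=\chi(\cdot-z)\in PW_1$ and $Q^z=z+Q_1$.

Define unitary operators on $L^2_k$ by
$V_yf=\Fk^{-1}(e^{i\ip y\cdot}\Fk f)$. Apply \eqref{eq:support}, with space
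and frequency interchanged, to
$\psi(\xi)=e^{i\ip y\xi}\chi(s\xi)/\chi(0)$, and let $s\to0$. For
measurable $U$ this gives
\begin{equation}\label{eq:speed}
 \one_UV_yf=\one_UV_y(\one_{GU+B_b}f)\qquad(|y|<b).
\end{equation}

For a cube $Q$ of side $b$ we have $|Q\cap\{\delta<s\}|\le Csb^{d-1}$.
Consequently $\sup_Qw\le C\mu_k(Q)$ on unit cubes, and every
$(\gamma,1)$-thick set satisfies
\begin{equation}\label{eq:thick}
 |E\cap Q|\ge c\gamma\qquad\text{for all translates $Q$ of $Q_1$}.
\end{equation}
By dilation, we assume $L=1$ in all proofs.

\subsection{Polynomial inequalities}
Write $\|F\|_J=\sup_J|F|$. Let $P$ be a complex polynomial of degree at most
$q$, let $J$ be an interval, and let $E\subset J$ have
$|E|\ge\gamma|J|$. Then
\begin{equation}\label{eq:poly}
 \|P\|_J\le(4/\gamma)^q\|P\|_E,\qquad
 |J|^l\|P^{(l)}\|_J\le l!\,C^q\|P\|_J\quad(l\ge0),
\end{equation}
with $C$ absolute. The first is the Remez inequality. The second follows
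from Bernstein's growth estimate and Cauchy's formula.

\section{Center-uniform observability with explicit constants}\label{sec:main}
\subsection{Exponential sums with variable coefficients}
\begin{lemma}\label{lem:turan}
There are absolute integers $\rho,C_*\ge3$ with the following property. Let
$1\le n\le K$ and $q\ge C_*^nK$ be integers, and let $I=[0,1]$. Suppose that
$F=\sum_{j=1}^ne^{i\lambda_jt}F_j$, where $\lambda_j\in\R$, $F_j\in C^q(I)$
and
\begin{equation}\label{eq:coef}
 \|F_j^{(l)}\|_I\le e^K\,l!\,\rho^{-l}\,\|F\|_I\qquad(0\le l\le q).
\end{equation}
Then $\|F\|_I\le(2/\gamma)^{C_*^nK}\|F\|_E$ for all $E\subset I$ with
$|E|\ge\gamma$.
\end{lemma}

\begin{proof}
In this proof $c,C,C_1$ are absolute and independent of $\rho$ and of the
constant $D$ chosen below. Normalize $\|F\|_I=1$. We may assume that
$\|F_1\|_I\ge1/n\ge e^{-K}$. Each Taylor polynomial of $F_1$ of degree less
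than $3K$ is within $e^K\rho^{-3K}\le e^{-K}/2$ of $F_1$ on $I$. Hence
\begin{equation}\label{eq:jet}
 \max_{l<3K}|F_1^{(l)}(t)|/l!\ge e^{-K}/(6K)\ge e^{-3K}\qquad(t\in I).
\end{equation}

\step{Step 1: One coefficient.}
We claim that
\begin{equation}\label{eq:one}
 \|F_1\|_E\ge(\gamma/2)^{C_1K}\qquad\text{whenever }|E|\ge\gamma.
\end{equation}
Divide $I$ into equal intervals of length $r$, and choose one, $J$, in
which $E$ has density at least $\gamma$. Let $P$ be the Taylor polynomial of
$F_1$ of degree less than $6K$ at a point of $J$. By \eqref{eq:jet} and
\eqref{eq:poly}, $\|P\|_{E\cap J}\ge(c\gamma^2r)^{3K}$. On the other hand
$\|F_1-P\|_J\le r^{6K}$. A choice of $r$ in $[c\gamma^2/4,c\gamma^2/2]$
gives \eqref{eq:one}. This proves the lemma for $n=1$, and we continue by
induction on $n$.

\step{Step 2: Two close frequencies.}
Let $\omega=|\lambda_a-\lambda_b|$ be the smallest gap between the
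frequencies. Combine these two terms into one, with coefficient
$F_a+e^{\pm i\omega t}F_b$. By Leibniz's rule it satisfies \eqref{eq:coef}
with $e^K$ replaced by $2e^{K+\rho\omega}$. If $\omega\le2DK$, where $D$ is
a large absolute integer, the inductive hypothesis applies with
$(2+2\rho D)K$ in place of $K$, and we are done.

\step{Step 3: Separated frequencies.}
Suppose that $\omega>2DK$. Divide $I$ into $\lceil\omega/(DK)\rceil$ equal
intervals of length $r$. Then $r\le1/3$ and $DK/2\le\omega r\le DK$. By
\eqref{eq:one}, the set where $|F_1|<\tau:=\frac12(\gamma/4)^{C_1K}$ has
measure less than $\gamma/2$. So $E\cap\{|F_1|\ge\tau\}$ has density at
least $\gamma/2$ in one of the intervals, $J$. Put
\[
 B=\max_{j\le n,\ l\le q}(\rho r)^l\|F_j^{(l)}\|_J/l!.
\]
Then $B\ge\tau$, and $B\ge e^{-3K}r^{3K}$ by \eqref{eq:jet}. The terms of
order $l$ are at most $e^Kr^l$. The maximum is therefore attained for some
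$l\le7K$.

Map $J$ affinely onto $I$ and divide by $B$. We obtain
$\widetilde F=\sum_je^{ir\lambda_jt}\widetilde F_j$ with
$|\widetilde F_j^{(l)}|\le l!\rho^{-l}$ for $l\le q$. Equality holds at
some point for some $j$ and some $l\le7K$. Let $P_j$ be the Taylor
polynomials of degree less than $14K$ at that point. By Taylor's formula
and \eqref{eq:poly},
\[
 \|\widetilde F_j-P_j\|_I\le\rho^{-14K},\qquad
 H:=\max_j\|P_j\|_I\ge C^{-K}\rho^{-7K}.
\]
Say $H=\|P_a\|_I$, and put $\varphi=(t(1-t))^{14K}$. The Remez inequality
gives $\int_I\varphi|P_a|^2\ge C^{-K}H^2$. For $j\ne a$, integrating by
parts $14K$ times and using \eqref{eq:poly} gives
\[
 \Bigl|\int_I\varphi P_j\overline{P_a}\,e^{ir(\lambda_j-\lambda_a)t}dt\Bigr|
 \le\frac{(14K)!\,C^KH^2}{(DK/2)^{14K}}\le(C/D)^{14K}H^2.
\]
Since $n\le2^K$, we can fix $D$ so that
$\|\sum_je^{ir\lambda_jt}P_j\|_I\ge C^{-K}H$. We then fix $\rho$ so that
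\[
 \|\widetilde F\|_I\ge C^{-K}\rho^{-7K}-2^K\rho^{-14K}\ge\rho^{-14K}.
\]
Thus $\widetilde F$ satisfies \eqref{eq:coef} with $\rho^{14K}$ in place of
$e^K$, and two of its frequencies differ by at most $DK$. Combine them as
in Step 2. The inductive hypothesis now applies with $C'K$ in place of $K$,
where $C'$ is absolute. Hence
\[
 \|F\|_E\ge\tau\rho^{-14K}(\gamma/4)^{C_*^{n-1}C'K}\ge(\gamma/2)^{C_*^nK},
\]
provided $C_*$ is large enough.
\end{proof}

\subsection{Propagation in a cube}
Put $\tau_0=\rho\sqrt d$, and let $Q$ be a translate of $Q_1$.

\begin{definition}
A continuous function on $Q$ belongs to $\mathcal R(n,m,N,H)$ if, on every
segment in $Q$ parametrized by arc length $t$, it can be written as
$\sum_{j=1}^ne^{i\lambda_jt}F_j(t)$ with $\lambda_j\in\R$, $F_j\in C^m$ and
\[
 |F_j^{(l)}|\le H\,l!\,\tau^{-l}e^{N\tau}\qquad(0\le l\le m,\ 0<\tau\le\tau_0).
\]
\end{definition}

Given $1\le N_1\le N_2\le\cdots$, put $S(m)=\sum_{l\le m}1/N_l$. Note that
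$S(m)/m$ is nonincreasing. In the next statement the norms are taken with
respect to Lebesgue measure.

\begin{proposition}\label{prop:chain}
There is $C_2=C_2(d)\ge1$ with the following property. Let $p\in\{2,\infty\}$,
let $K_0,K$ be positive integers, and let $E\subset Q$ have $|E|\ge\gamma$.
Suppose that $\|F\|_{L^p(Q)}\ge e^{-K_0}$, and that for each $m\le K$ there
is
\[
 F_m\in\mathcal R(n,m,N_m,mN_m^d)\quad\text{with}\quad
 \|F-F_m\|_{L^p(Q)}\le m(\gamma/2)^m.
\]
If $S(K)\ge C_2^n(1+S(K_0))$, then $\|F\|_{L^p(E)}\ge(\gamma/2)^K$.
\end{proposition}

\begin{proof}
Choose nested dyadic subcubes of $Q$, one of each generation, in which $E$
has density at least $\gamma$. Let $x_*$ be their common point, and put
$Q(r)=\{x\in Q:|x-x_*|_\infty\le r\}$. Let $A=(C_3C_*)^n$, where
$C_3=C_3(d)$ is a large integer, and let $m_j=A^{j+1}K_0$. For $j\ge0$ with
$m:=m_{j+1}\le K$, define
\[
 \ell_j=\min\{1/2,\,m_j/N_m\}\quad\text{if }N_m\le m^2,\qquad
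 \ell_j=0\quad\text{otherwise}.
\]

\step{Step 1: A local estimate.}
Suppose that $\ell_j>0$. Let $B\subset Q$ be a closed box with sides at most
$4\ell_j$ and $\|F_m\|_B\ge e^{-m_j}/2$. Let $\gamma'\in\{\gamma,1\}$, and
let $E'\subset B$ have $|E'|\ge\gamma'\ell_j^d$. We claim that
\begin{equation}\label{eq:local}
 \|F\|_{L^p(E')}\ge(\gamma'/2)^{m/2}.
\end{equation}
Since $m\le m_j^2$, we have $\ell_j\ge m_j^{-3}$ and $mN_m^d\le e^{Cm_j}$.
Also $N_m\ell_j\le m_j$. Let $E''\subset E'$ be a Borel set with
$|E''|\ge|E'|/2$. We use the ray argument of Brudnyi and Ganzburg
\cite{BG}. By polar coordinates about a maximum point of $|F_m|$ in $B$,
the set $E''$ has density at least $c\gamma'$ in some chord of $B$ starting
at that point. Rescale this chord to $[0,1]$, and take $\tau$ to be $\rho$
times its length. Then \eqref{eq:coef} holds with $K=Cm_j$ and $q=m$. By
Lemma~\ref{lem:turan},
\[
 \|F_m\|_{E''}\ge(c\gamma')^{CC_*^nm_j}.
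\]
As $E''$ is arbitrary, $|F_m|$ has a lower bound of this form on at least
half of $E'$. For large $C_3$ it follows that
$\|F_m\|_{L^p(E')}\ge2(\gamma'/2)^{m/2}$. This proves \eqref{eq:local},
because $m(\gamma/2)^m\le(\gamma'/2)^{m/2}$.

\step{Step 2: Shrinking the cube.}
Starting from $r_0=1$, we construct $r_j>0$ with
$\|F\|_{L^p(Q(r_j))}\ge e^{-m_j}$. If $\ell_j=0$, put $r_{j+1}=r_j$.
Otherwise there is $x\in Q(r_j)$ with $|F_m(x)|\ge e^{-m_j}/2$, and we
distinguish two cases.

If $r_j\le2\ell_j$, take $B=Q(2\ell_j)$ and $E'=E\cap B$. The box $B$
contains one of the chosen dyadic cubes with side greater than $\ell_j$. So
\eqref{eq:local} applies with $\gamma'=\gamma$, and the proposition
follows.

If $r_j>2\ell_j$, put $r_{j+1}=r_j-\ell_j$. Take
$B=\{y\in Q:|y-x|_\infty\le2\ell_j\}$ and $E'=B\cap Q(r_{j+1})$. The box
$E'$ has all sides at least $\ell_j$. So \eqref{eq:local} applies with
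$\gamma'=1$, and gives $\|F\|_{L^p(Q(r_{j+1}))}\ge e^{-m_{j+1}}$.

\step{Step 3: The first case must occur.}
If it never does, then every $\ell_j<1/2$ and $\sum\ell_j\le1$. Hence
$m_j/N_{m_{j+1}}\le\ell_j+1/m_{j+1}$, and these numbers sum to at most $2$.
Therefore
\[
 S(K)\le S(m_1)+\sum_{j:\,m_{j+1}\le K}\frac{m_{j+2}}{N_{m_{j+1}}}
 \le A^2(S(K_0)+2).
\]
This contradicts the hypothesis if $C_2^n>2A^2$.
\end{proof}

\subsection{Escape from the reflection hyperplanes}
The following lemma is an estimate of Kato smoothing type. It replaces the
stratified non-concentration argument of \cite{ZD}.

\begin{lemma}\label{lem:escape}
For every $s\ge1$ there is $b=Cs\ge1$ such that each $f\in L^2_k$ satisfies
$\|\one_{\{\delta\ge s\}}V_yf\|_{2,k}\ge\frac12\|f\|_{2,k}$ for some
$y\in B_b$.
\end{lemma}

\begin{proof}
Let $f$ be a Schwartz function and fix $x$. The Euclidean Plancherel
theorem in $y$ and Proposition~\ref{prop:kernel} give
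\[
 w(x)\int_{\R^d}|V_yf(x)|^2dy
 =C\int|\Phi(x,\xi)|^2|\Fk f(\xi)|^2d\mu_k(\xi)\le C\|f\|_{2,k}^2.
\]
Hence $\int\|\one_UV_yf\|_{2,k}^2\,dy\le C|U|\,\|f\|_{2,k}^2$ for measurable
$U$. By density and Fatou's lemma this holds for all $f\in L^2_k$.

Tile $\R^d$ by cubes $Q$ of side $b$. Take $U=Q\cap\{\delta<s\}$ and use
\eqref{eq:speed}. The sets $GQ+B_b$ have bounded overlap, so
\[
 \int_{B_b}\|\one_{\{\delta<s\}}V_yf\|_{2,k}^2\,dy
 \le Csb^{d-1}\sum_Q\|\one_{GQ+B_b}f\|_{2,k}^2\le Csb^{d-1}\|f\|_{2,k}^2.
\]
If $b/s$ is large enough, the integrand is at most
$\frac34\|f\|_{2,k}^2$ for some $y\in B_b$.
\end{proof}

\subsection{The kernel on segments}
\begin{lemma}\label{lem:class}
There is $s_0=s_0(d,R,k)\ge1$ with the following property. Let $\Lambda$ be a
$G$-invariant set of $n$ points, let $\phi\in L^1(\R^d)$ have compact
support, and put $H=\int\max(1,d_\Lambda/N)^m|\phi|\,d\xi$.
\begin{enumerate}[label=(\alph*)]
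\item For $a>0$, the function $\int e^{ia\ip x\xi}\phi(\xi)\,d\xi$ belongs
to $\mathcal R(n,m,aN,H)$ on every $Q$.
\item If $\delta\ge s_0$ on $Q$, then $\int\Phi(x,\xi)\phi(\xi)\,d\xi$
belongs to $\mathcal R(n,m,N,CH)$ on $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (b). Fix a segment $x+t\theta$ in $Q$, where $|\theta|=1$ and
$0\le t\le t_1\le\sqrt d$. Put $t_*=\tau_0+\sqrt d$ and
$\lambda_g=\ip\theta{g\xi}$. By \eqref{eq:system}, the vector
$u_g(t)=\Phi_g(x+t\theta)$ solves
\[
 u_g'=i\lambda_gu_g+(\mathcal B(t)u)_g .
\]
Here $\mathcal B$ is holomorphic on $|t|\le t_*$, with norm at most
$\gamma_k/(s_0-t_*)$ on $\ell^\infty(G)$. For fixed $g'\in G$, consider on
this disc the equations
\[
 a_g(t)=\delta_{gg'}+\int_{t_g}^te^{i(\lambda_g-\lambda_{g'})(t-s)}
 (\mathcal B(s)a(s))_g\,ds\qquad(g\in G).
\]
The path is straight, and starts at $t_g=-it_*$ if
$\lambda_g\ge\lambda_{g'}$ and at $t_g=it_*$ otherwise. With this choice
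the exponential has modulus at most one. If $s_0$ is large, the integral
operator has norm at most $1/(4|G|)$, regardless of $\xi$. Its Neumann
series gives a holomorphic solution $a^{g'}$, measurable in $\xi$, with
$|a^{g'}_g-\delta_{gg'}|\le1/(2|G|)$.

The functions $e^{i\lambda_{g'}t}a^{g'}(t)$ solve the differential system.
Their matrix at $t=0$ has an inverse of norm at most $2$. Since
$|u_g(0)|\le C$ by Proposition~\ref{prop:kernel}, we obtain
\[
 \Phi(x+t\theta,\xi)=\sum_{g'\in G}c_{g'}e^{i\ip\theta{g'\xi}t}a^{g'}_{\rm id}(t),
 \qquad|c_{g'}|\le C.
\]
Let $\eta(\xi)$ be a measurable choice of a nearest point of $\Lambda$, and
group the terms according to the value of $g'\eta(\xi)\in\Lambda$. This
gives
\[
 \Phi(x+t\theta,\xi)=\sum_{\eta\in\Lambda}e^{i\ip\theta\eta t}\beta_\eta(t,\xi),
 \qquad|\beta_\eta(t,\xi)|\le Ce^{d_\Lambda(\xi)|\operatorname{Im}t|},
\]
with $\beta_\eta$ holomorphic on $|t|\le t_*$. Cauchy's formula on circles
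of radius $\tau/\max(1,d_\Lambda/N)$ yields, for $l\le m$ and
$0\le t\le t_1$,
\[
 |\partial_t^l\beta_\eta|\le C\,l!\,\tau^{-l}e^{N\tau}\max(1,d_\Lambda/N)^m.
\]
Integration against $\phi$ proves (b). For (a), apply the last step to
$\beta_\eta=\one_{\{\eta(\xi)=\eta\}}e^{ia\ip x\xi}e^{iat\ip\theta{\xi-\eta}}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Passing from $\Lambda$ to $G\Lambda$ preserves \eqref{eq:hyp} and
multiplies $n$ by at most $|G|$. We may therefore assume that $\Lambda$ is
invariant. Normalize $\|f\|_{2,k}=1$ and put $\varepsilon=\gamma/2$. Let $b$
be given by Lemma~\ref{lem:escape} for $s=s_0+2\sqrt d$, and put
$\gamma_0=(2b)^{-d}$. By \eqref{eq:thick} there is an integer
$\Gamma=\Gamma(d,R,k)\ge d+1$ such that
\[
 2^{-\Gamma}\le\gamma_0/2,\qquad |E\cap Q^z|\ge2\varepsilon^{\Gamma/2}
 \quad(z\in\Z^d).
\]
For $m\le K':=\lfloor K/\Gamma\rfloor$ put $\nu_m=N_{\Gamma m}$ and
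$N_m'=4b\nu_m$, and continue $N'_m$ as a constant sequence for $m>K'$.
Define $f_m$ by $\Fk f_m=\one_{\{d_\Lambda\le\nu_m/\varepsilon\}}\Fk f$.
Hypothesis \eqref{eq:hyp} at the index $\Gamma m$ gives
\begin{equation}\label{eq:approx}
 \|f-f_m\|_{2,k}\le\varepsilon^{\Gamma m},\qquad
 \|(d_\Lambda/\nu_m)^{\Gamma m}\Fk f_m\|_{2,k}\le1.
\end{equation}
Let $S'(m)=\sum_{l\le m}1/N_l'$. By monotonicity and \eqref{eq:sum},
\begin{equation}\label{eq:S}
 S'(K')\ge(C_0^{\,n}-\Gamma)/(4b\Gamma).
\end{equation}

\step{Step 1: Mass far from the walls.}
By Lemma~\ref{lem:escape} there is a unit vector $\varphi\in L_k^2$,
vanishing outside $\{\delta\ge s_0+2\sqrt d\}$, such that
\[
 F(y)=\ip{V_{2by}f}\varphi
 =\int e^{2ib\ip y\xi}\,\Fk f\,\overline{\Fk\varphi}\,d\mu_k
\]
satisfies $\|F\|_{Q_1}\ge1/2$. Define $F_m$ in the same way from $f_m$. By
\eqref{eq:approx} and Lemma~\ref{lem:class}(a),
$F_m\in\mathcal R(n,m,N_m',2)$ and $|F-F_m|\le(\gamma_0/2)^m$.

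Let $K_1$ be the least integer with $S'(K_1)\ge2C_2^n$. Then
$S'(K_1)\le3C_2^n$, and $K_1\le K'$ if $C_0$ is large. Apply
Proposition~\ref{prop:chain} with $p=\infty$, $K_0=1$ and the set
$Q_{1/(2b)}$. It gives a point $y$ with $|2by|<\sqrt d$ and
$|F(y)|\ge2^{-\Gamma K_1}$. Let $Z$ be the set of $z\in\Z^d$ with
$\delta\ge s_0$ on $Q^z$. By \eqref{eq:speed},
\begin{equation}\label{eq:far}
 \sum_{z\in Z}\|\one_{Q^z}f\|_{2,k}^2\ge4^{-\Gamma K_1}.
\end{equation}

\step{Step 2: Localization.}
For $z\in Z$, Lemma~\ref{lem:class}(b) shows that $\sqrt w\chi_zf_m$ belongs
to $\mathcal R(n,m,N_m',H_{z,m})$ on $Q^z$, where
\[
 H_{z,m}=C\int\max\bigl(1,d_\Lambda/(4\nu_m)\bigr)^m
 |\Fk(\chi_zf_m)|\sqrt w\,d\xi.
\]
Write $f_m=\sum_{i\ge0}f^i$ by restricting the spectrum to
$\{d_\Lambda\le\nu_m\}$ for $i=0$, and to
$\{2^{i-1}\nu_m<d_\Lambda\le2^i\nu_m\}$ for $i\ge1$. Since
$\Gamma m\ge m+d$, \eqref{eq:approx} gives
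$\|f^i\|_{2,k}\le2^{-(i-1)_+(m+d)}$. By \eqref{eq:support}, $\chi_zf^i$ has
spectrum in $\{d_\Lambda\le2^{i+1}\nu_m\}$, a set of Lebesgue measure at
most $Cn(2^i\nu_m)^d$. Also $\sum_z|\chi_z|^2\le C$. The Cauchy--Schwarz
and Minkowski inequalities now give
\[
 \Bigl(\sum_zH_{z,m}^2\Bigr)^{1/2}
 \le C\sum_{i\ge0}2^{(i-1)_+m}\sqrt n\,(2^i\nu_m)^{d/2}\|f^i\|_{2,k}
 \le C\sqrt n\,\nu_m^{d/2}.
\]
Define $a_z\ge0$ by
\[
 a_z^2=\|\one_{Q^z}f\|_{2,k}^2+\sum_{m\le K'}\frac1{m^2}
 \Bigl((N_m')^{-2d}H_{z,m}^2+\varepsilon^{-2\Gamma m}\|\chi_z(f-f_m)\|_{2,k}^2\Bigr).
\]
Then $\sum_za_z^2\le Cn$.

\step{Step 3: Summation over good cubes.}
Call $z\in Z$ good if $a_z>0$ and $\|\one_{Q^z}f\|_{2,k}\ge e^{-K_2}a_z$.
Here $K_2=C'nK_1$, and $C'=C'(d,R,k)$ is an integer so large that the
remaining cubes contribute at most $\frac124^{-\Gamma K_1}$ to
\eqref{eq:far}. We have $S'(K_2)\le3C'nC_2^n$. So by \eqref{eq:S},
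$S'(K')\ge C_2^n(1+S'(K_2))$ if $C_0$ is large.

For good $z$, apply Proposition~\ref{prop:chain} on $Q^z$ to
$\sqrt w\chi_zf/a_z$ and its approximants $\sqrt w\chi_zf_m/a_z$. We take
$p=2$, $K_0=K_2$, and density $2\varepsilon^{\Gamma/2}$. The result is
\[
 \|\one_{E\cap Q^z}\chi_zf\|_{2,k}\ge\varepsilon^{\Gamma K'/2}a_z
 \ge\varepsilon^{K/2}\|\one_{Q^z}f\|_{2,k}.
\]
Summing squares over good $z$ gives
$\|\one_Ef\|_{2,k}\ge c\,2^{-\Gamma K_1}\varepsilon^{K/2}$. Finally,
$K/K_1\ge S'(K')/S'(K_1)$, which is as large as we wish when $C_0$ is
large. Hence $c\,2^{-\Gamma K_1}\ge2^{-K/2}\ge\varepsilon^{K/2}$, and the
theorem follows.
\end{proof}

\subsection{Weights, and the number of centers}
\begin{proof}[Proof of Corollary~\ref{cor:W}]
Normalize $\|f\|_{2,k}=1$.

(a) Put $t_j=\inf\{t\ge1:W(t)\ge C_We^j\}$. Then
$\|\one_{\{d_\Lambda>t_j\}}\Fk f\|_{2,k}\le e^{-j}$, and the integral in the
statement is at most $1+\sum_{j\le K}1/t_j$. Let
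$a=\lceil\log(4/\gamma)\rceil$. For $m\le K/a$ put $N_m=2t_{am}$, omitting
infinite values. The left side of \eqref{eq:hyp} is at most
$2^{-m}+(2/\gamma)^me^{-am}\le1$. Moreover
\[
 \sum_{j\le K}1/t_j\le a+2a\sum_m1/N_m,
\]
so \eqref{eq:sum} holds if $C$ is large. Theorem~\ref{thm:main} gives the
constant $(2/\gamma)^{K/a}\le e^K$. Under \eqref{eq:log}, a suitable $K$
exists by monotone convergence.

If \eqref{eq:log} fails, put
$\log\widetilde W(t)=\sqrt t+\int_1^{\max(1,et)}\log W(s)\,ds/s$. Then
$W\le W(1)\widetilde W$, and $\widetilde W$ has all the properties of a
unique continuation weight except \eqref{eq:log}. For such weights,
\cite[Theorem 3.9]{ZD} provides a constant $C_W$ and, at every center, a
nonzero function that satisfies the decay condition and vanishes on a
$(\gamma,L)$-thick set.

(b) The numbers $N_m=\max(1,\|d_\Lambda^m\Fk f\|_{2,k}^{1/m})$ are
nondecreasing by H\"older's inequality. They satisfy \eqref{eq:hyp}, and
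$N_m\le\max(1,(C_WM_m)^{1/m})$. So Theorem~\ref{thm:main} applies. For a
unique continuation weight, $M_m\le M_m'$ for a logarithmically convex
sequence with $M_0'=1$ and $\sum M'_{m-1}/M'_m=\infty$; see
\cite[Proposition 2.2]{JM} and the proof of \cite[Lemma 2.6]{ZD}. Since
$(M_m')^{1/m}\le M_m'/M_{m-1}'$, the series in (b) diverges.
\end{proof}

\begin{proposition}\label{prop:n}
Let $d=1$ and $k=0$. If Theorem~\ref{thm:main} holds with a number $A_n$ in
place of $C_0^{\,n}$, then $\lceil16A_n\rceil\ge2^{n-1}$.
\end{proposition}

\begin{proof}
Let a polynomial $P(z)$ vanish to order at least $m$ at $z=1$. We claim that,
for large integers $\lambda$, there are polynomials $A,B$ of degree less
than $m$, tending to zero as $\lambda\to\infty$, such that
$P+A+z^\lambda B$ vanishes to order at least $2m$. Indeed, in the variable
$u=\lambda(z-1)$ we have $z^\lambda\to e^u$, and the coefficients of $P$ are
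$O(\lambda^{-m})$. A pair $(A,B)$ is determined by the first $2m$ Taylor
coefficients of $A(u)+e^uB(u)$. So the linear system has a solution whose
coefficients in $u$ are $O(\lambda^{-m})$. Its coefficients in $z-1$ are
then $O(1/\lambda)$, as claimed.

Start from $z-1$ and repeat this $n-1$ times, with exponents
$\lambda_1,\dots,\lambda_{n-1}$. The resulting polynomial $P_n$ vanishes to
order at least $2^{n-1}$ at $1$. Put $f(x)=\chi(x)P_n(e^{2\pi ix})$ and
$\Lambda=\{0,2\pi\lambda_1,\dots,2\pi\lambda_{n-1}\}$. Then $f$ is
$\chi(x)(e^{2\pi ix}-1)$ plus an arbitrarily small function with spectrum
in $\{d_\Lambda\le2^{n+1}\pi+1\}$. We can therefore arrange
\eqref{eq:hyp} with $N_m=16$ and $K=\lceil16A_n\rceil$, for all $\gamma$ at
once. For $E=\Z+[0,\gamma]$ we have $\|\one_Ef\|_2=O(\gamma^{2^{n-1}})$.
Letting $\gamma\to0$ gives $K\ge2^{n-1}$.
\end{proof}

\section{The Logvinenko--Sereda theorem in $L^p$}\label{sec:Lp}
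\subsection{An integral across the walls}
\begin{lemma}\label{lem:integral}
Let $0<p\le\infty$, $\lambda\ge0$ and $t=1/(1+\lambda)$. For all $z\in\Z^d$,
\[
 \|\one_{Q^z}\Omega_t^{-1/2}\|_{p,k}\le C\,\Theta_p(\lambda)\,\Omega_1(z)^{1/p-1/2}.
\]
\end{lemma}

\begin{proof}
We have $w\le\Omega_t$ and $t^{2\gamma_k}\Omega_1\le\Omega_t\le\Omega_1$.
Also $\Omega_1\asymp\Omega_1(z)$ on $Q^z$. This settles the cases $p\le2$
and $p=\infty$. For $2<p<\infty$ we must show that
\[
 \int_{Q^z}\prod_{\alpha\in R_+}\min(1,t+|\ip\alpha x|)^{-(p-2)k_\alpha}dx
 \le C\,\Theta_p(\lambda)^p.
\]
Enclosing $Q^z$ in a product of balls, we may treat each irreducible
component separately. So let $R$ be irreducible of rank $r=d$.

In a chamber with simple roots $\alpha_i$, put $y_i=t+\ip{\alpha_i}x$. Then
$t+|\ip\alpha x|$ is comparable to the largest $y_i$ for which $\alpha_i$
occurs in $\alpha$. After this replacement the integrand is nonincreasing
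in each $y_i$, so it suffices to integrate over $[t,C]^r$. Up to
relabeling, we may assume $y_1\le\dots\le y_r$.

Let $g_i$ be the sum of $k_\alpha$ over the positive roots in
$U_i=\operatorname{span}(\alpha_1,\dots,\alpha_i)$. By Schur's lemma,
$\sum_{R_+}k_\alpha\ip\alpha v^2=(\gamma_k/r)|v|^2$. Take the trace of this
form on $U_i$. For $i<r$ some root is neither in $U_i$ nor orthogonal to
it, and hence $g_i<i\gamma_k/r$. Put $u_i=y_i/y_{i+1}$ for $i<r$, and
$u_r=y_r$. The integral is at most a constant times
\[
 \int\prod_{i=1}^ru_i^{e_i}\frac{du_i}{u_i},\qquad e_i=i-(p-2)g_i,
\]
taken over $u_1,\dots,u_{r-1}\le1$, $u_r\le C$ and $\prod u_i\ge t$. Here
$e_r=\gamma_k(p_k-p)$, and $e_i>(i/r)e_r\ge\min(0,e_r)$ for $i<r$. Integrate
first in $u_r$. We obtain the bound $C$, $C\log(2/t)$ or $Ct^{e_r}$,
according as $e_r$ is positive, zero or negative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Lp}}
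\begin{proof}
\textbf{Step 1: An upper bound on each cube.}
By \eqref{eq:support}, $\chi_zf\in L^2_k$ has spectrum in
$G\Lambda+\overline B_{N+1}$. Inversion, Proposition~\ref{prop:kernel} and
the Cauchy--Schwarz inequality give
\[
 |\chi_zf|\le C\sqrt n\,(1+N)^{d/2}\,\Omega_t^{-1/2}\|\chi_zf\|_{2,k},
 \qquad t=(\lambda+N+2)^{-1}.
\]
Since $\Theta_p(\lambda+N+1)\le C(1+N)^C\Theta_p(\lambda)$,
Lemma~\ref{lem:integral} yields
\begin{equation}\label{eq:upper}
 \|\one_{Q^z}f\|_{p,k}\le C\sqrt n\,(1+N)^C\,\Theta_p(\lambda)\,
 \Omega_1(z)^{1/p-1/2}\|\chi_zf\|_{2,k}.
\end{equation}

\step{Step 2: Reduction to $L^2$.}
Put $e_z=\|\one_{E\cap Q^z}f\|_{p,k}$. Use \eqref{eq:thick}, remove a
neighborhood of the walls of width $c'\gamma$, and apply Chebyshev's
inequality. We obtain sets $E_z\subset E\cap Q^z$ with $|E_z|\ge c\gamma$,
on which
\[
 c\gamma^{2\gamma_k}\Omega_1(z)\le w\le C\Omega_1(z),\qquad
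 w^{1/p}|f|\le C\gamma^{-1/p}e_z.
\]
Thus $\sqrt w|f|\le C\gamma^{-C}\Omega_1(z)^{1/2-1/p}e_z$ on $E_z$. The set
$\bigcup_zE_z$ is Lebesgue $(c\gamma,2)$-thick. Apply
Theorem~\ref{thm:main} to $\chi_zf$ and this set, with $N_m=N+1$. For every
$M$ we get
\[
 \|\chi_zf\|_{2,k}\le C_M(2/\gamma)^{C^n(1+N)}
 \sum_{z'}\langle z-z'\rangle^{-M}\Omega_1(z')^{1/2-1/p}e_{z'}.
\]
The ratio $\Omega_1(z)/\Omega_1(z')$ and its inverse are at most
$C\langle z-z'\rangle^{2\gamma_k}$. Convolution with a rapidly decreasing
sequence is bounded on $\ell^p$ for all $0<p\le\infty$. So
\eqref{eq:upper} implies \eqref{eq:Lp}.

\step{Step 3: Sharpness in the center.}
Assertion (i) is trivial unless $k\ne0$, $p\ge p_k$ and $\lambda$ is large.
In this step constants may also depend on $\gamma$ and $N$. The set
$E=\{\delta\ge\delta_0\}$ is $(\gamma,1)$-thick for both measures if
$\delta_0$ is small.

Write $x=x^0+x^1+\dots+x^s$, where $x^j\in\operatorname{span}R_j$ and
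$x^0\perp R$. The kernel factors accordingly. By \cite[Theorem 1]{RdJ}, for
regular $y$ the vector $(e^{-i\ip x{gy}}\Phi(x,gy))_{g\in G}$ tends to a
nonzero limit as $x\to\infty$ in a closed subcone of the open chamber of
$y$. Apply this to each component. We obtain a regular unit vector $v$ and
open cones $\mathcal C_j\subset\operatorname{span}R_j$ such that
$|\Phi(x,v)|\ge c$ whenever $x^j\in\mathcal C_j$ and $|x^j|\ge C$ for all
$j\ge1$.

Put $\eta=\lambda v$. Choose $\phi\in C_c^\infty(B_N)$ with $\phi\ge0$ and
$\int\phi=1$, and define $f$ by $\Fk f=\phi(\cdot-\eta)/\sqrt w$. Then
\[
 \sqrt{w(x)}f(x)=c_k\int\Phi(x,\xi)\phi(\xi-\eta)\,d\xi .
\]
Hence $\|f\|_{2,k}\le C$ and $\sqrt w|f|\le C$. Since $p\ge2$ and $w\ge c$ on
$E$, it follows that $\|\one_Ef\|_{p,k}\le C$.

On the other hand, $\Phi(x,\eta)=\Phi(\lambda x,v)$. The system
\eqref{eq:system} in the variable $\xi$ gives
$|\nabla_\xi\Phi|\le C(|x|+1/\lambda)$ on $B(\eta,N)$. So, for a small
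$c_1>0$ and large $\lambda$, we have $\sqrt w|f|\ge c$ on
\[
 \{x:|x^0|\le c_1,\ x^j\in\mathcal C_j,\ C/\lambda\le|x^j|\le c_1\ (1\le j\le s)\}.
\]
For $p<\infty$ this gives
\[
 \|f\|_{p,k}^p\ge c\prod_{j=1}^s\int_{C/\lambda}^{c_1}t^{\kappa_j(p_j-p)}\frac{dt}t
 \ge c\,\Theta_p(\lambda)^p.
\]
For $p=\infty$, take $|x^j|=C/\lambda$ to get
$\|f\|_\infty\ge c\lambda^{\gamma_k}$. This proves (i).

\step{Step 4: Sharpness in the bandwidth and the density.}
We adapt Kovrijkine's example. Put $m=\lfloor N/(2\pi)\rfloor$,
$f_0(x)=\chi(Nx/2)$ and $f=f_0\cos^m(\pi x_1)$. Then $f\in PW_N$, so its
spectrum lies in $\overline B_N$. On $Q_{2/N}$ we have $|f|\ge c$, so
$\|f\|_{p,k}\ge c\|f_0\|_{p,k}$ by homogeneity. On the Lebesgue
$(\gamma,1)$-thick set $E=\{\dist(x_1,\frac12+\Z)\le\gamma/2\}$ we have
$|f|\le(\pi\gamma/2)^m|f_0|$. This proves (ii).
\end{proof}

\section{The fractal uncertainty principle}\label{sec:FUP}
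\begin{proof}[Proof of Theorem~\ref{thm:FUP}]
After conjugation by $\sqrt w$, we must estimate the operator on
$L^2(\R^d)$ with kernel $\one_X(x)\Phi(x,\xi)\one_Y(\xi)$. Since
$|\Phi|\le C$, the part with $\delta(x)<h^{2M+d}$ has Hilbert--Schmidt norm
at most $Ch^M$.

\step{Step 1: Dyadic boxes.}
In each chamber, use as coordinates $x_i=\ip{\alpha_i}x$ for its simple
roots $\alpha_1,\dots,\alpha_r$, together with orthonormal coordinates on
$R^\perp$. The rest of $X$ is covered by $O_M(\log^r(2/h))$ boxes
\[
 \mathcal I=\{2^{j_i}\le x_i\le2^{j_i+1}\ (i\le r),\ |x_i|\le\sqrt d\ (i>r)\}.
\]
Fix one of them. Substitute $x=Du$, where $x_i=2^{j_i}u_i$ for $i\le r$ and
$x_i=u_i$ for $i>r$. Put $\Psi_g(u)=\Phi(Du,g\xi)$ on
$U=(\frac12,3)^r\times(-2\sqrt d,2\sqrt d)^{d-r}$. By \eqref{eq:system},
\[
 \partial_l\Psi_g=i(D^{\mathsf T}g\xi)_l\Psi_g
 +\sum_{\alpha\in R_+}k_\alpha b_{\alpha,l}\Psi_{\sigma_\alpha g},\qquad
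 b_{\alpha,l}=\partial_l\log|\ip\alpha{Du}|.
\]
The linear form $\ip\alpha{Du}$ involves only $u_1,\dots,u_r$, with
coefficients of one sign. Hence each derivative of $b_{\alpha,l}$ is bounded
on $U$, uniformly in the box.

\step{Step 2: Expansion in plane waves.}
For $\psi\in C_c^\infty(U)$, the ordinary Fourier transforms satisfy
\[
 i(\zeta-D^{\mathsf T}g\xi)_l\,\widehat{\psi\Psi_g}(\zeta)
 =\widehat{(\partial_l\psi)\Psi_g}(\zeta)
 +\sum_{\alpha\in R_+} k_\alpha\,\widehat{b_{\alpha,l}\psi\Psi_{\sigma_\alpha g}}(\zeta).
\]
Choose $l$ so that the factor on the left has maximal modulus. Starting
from $|\Psi_g|\le C$, induction on $q$ gives, for all $g$ and $\psi$,
\[
 |\widehat{\psi\Psi_g}(\zeta)|\le C_q\|\psi\|_{C^q}
 \bigl(1+\dist(\zeta,D^{\mathsf T}G\xi)\bigr)^{-q}.
\]
Take $q=d+1$ and a fixed $\psi$ equal to one on $D^{-1}\mathcal I$. In the
inversion formula for $\psi\Psi_{\rm id}$, write
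$\zeta=D^{\mathsf T}g\xi+\theta$, where $D^{\mathsf T}g\xi$ is a nearest
point of $D^{\mathsf T}G\xi$. For $x\in\mathcal I$ we obtain
\[
 \Phi(x,\xi)=\sum_{g\in G}\int_{\R^d}e^{i\ip{D^{-1}x}\theta}\,e^{i\ip x{g\xi}}\,
 \beta_g(\theta,\xi)\,d\theta,\qquad
 |\beta_g(\theta,\xi)|\le C\langle\theta\rangle^{-d-1}.
\]
For fixed $g$ and $\theta$, the integrand is $e^{i\ip x{g\xi}}$ times a
unimodular function of $x$ and a bounded function of $\xi$. By Minkowski's
inequality, the part of the operator with $x\in\mathcal I$ has norm at most
$C\max_g\|\one_X\mathcal F_0^{-1}\one_{gY}\|$. The boxes have disjoint
interiors, so summing the squares of these bounds proves the theorem.
\end{proof}

\appendix
\section{A proof of the kernel estimate}
Proposition~\ref{prop:kernel} is due to Chang, Li, Wen and Wu \cite{CLWW}.
We include a different proof, in which the bound on reflection overlaps is
taken from \cite[Section 3.1]{ZD}.

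\step{Step 1: A Poincar\'e inequality.}
If $F$ is smooth and $F\circ\sigma_\alpha=-F$, then
\begin{equation}\label{eq:poincare}
 \|\one_{B_t}F\|_{2,k}\le Ct\,\|\one_{B_t}T_\alpha F\|_{2,k}.
\end{equation}
Indeed, let $u\in C_c^\infty(B_t)$ be odd under $\sigma_\alpha$. Then
$\Fk u$ is odd, so $\Fk u/\ip\alpha\cdot$ belongs to $PW_{t'}$ for some
$t'<t$. Hence $u=T_\alpha v$ with $v\in C_c^\infty(B_t)$. Apply to
$\phi=\Fk u$ the energy identity (see \cite[Section 2]{ZD})
\[
 \sum_j\|T_{e_j}\phi\|_{2,k}^2=\|\nabla\phi\|_{2,k}^2+\frac12\sum_{\beta\in R_+}k_\beta
 \Bigl\|\frac{\phi-\phi\circ\sigma_\beta}{\ip\beta\cdot}\Bigr\|_{2,k}^2 .
\]
It gives $2k_\alpha\|v\|_{2,k}^2\le\||x|u\|_{2,k}^2\le t^2\|u\|_{2,k}^2$.
Since $\ip Fu=-\ip{T_\alpha F}v$, duality proves \eqref{eq:poincare}.

\step{Step 2: Averages over small balls.}
Fix $\xi$ with $w(\xi)>0$, and put
\[
 e_g=E_k(i\cdot,g\xi),\qquad P=\sum_g|e_g|^2,\qquad
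 \mathfrak m(z,t)=t^{-d}\int_{B(z,t)}P\,d\mu_k.
\]
The function $P$ is $G$-invariant. Given $z$, let $R_z$ consist of the roots
orthogonal to $z$, and let $a\in(0,\infty]$ be the distance from $z$ to the
other walls. By \eqref{eq:system},
\[
 (x-z)\cdot\nabla(Pw)=2w\sum_{\alpha\in R_+,\,g\in G}k_\alpha
 \frac{\ip\alpha{x-z}}{\ip\alpha x}\operatorname{Re}(e_{\sigma_\alpha g}\overline{e_g}).
\]
On $B(z,a/2)$ the quotient equals $1$ for $\alpha\in R_z$, and is at most
$2|x-z|/a$ in modulus otherwise. Integration along rays gives
$\mathfrak m(z,2t)\le C\mathfrak m(z,t)$ for $t\le a/4$.

Let $0\le\psi\le1$ be smooth, equal to one on $B_1$, and supported in $B_2$.
Put $\psi_t=\psi((\cdot-z)/t)$ and $I(t)=t^{-d}\int\psi_tP\,d\mu_k$. For
$t\le a/4$ we have $I(t)\asymp\mathfrak m(z,t)$ and
\[
 tI'(t)\ge2t^{-d}\sum_{\alpha\in R_z\cap R_+,\,g}k_\alpha\operatorname{Re}J_{\alpha,g}
 -C\frac taI(t),\qquad
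 J_{\alpha,g}=\int\psi_te_{\sigma_\alpha g}\overline{e_g}\,d\mu_k.
\]
We bound $J_{\alpha,g}$ in two ways. Put $\lambda=\ip\alpha{g\xi}$.
Skew-symmetry of $T_\alpha$ gives
$2i\lambda J_{\alpha,g}=\ip{[T_\alpha,\psi_t]e_{\sigma_\alpha g}}{e_g}$. The
commutator term is at most $Ct^{-1}P^{1/2}$ pointwise, and is supported in
$GB(z,2t)$. Hence $|J_{\alpha,g}|\le C(t|\lambda|)^{-1}t^dI(t)$.

Next, $F=e_g-e_{\sigma_\alpha g}$ is odd under $\sigma_\alpha$. Let
$T^z_\alpha$ be the Dunkl operator of the subsystem $R_z$. On $B(z,2t)$ we
have $|T^z_\alpha F|\le C(|\lambda|+1/a)P^{1/2}$, and $w$ is comparable to a
constant multiple of the weight of $R_z$. Apply \eqref{eq:poincare} for
$R_z$, translated by $z$. Since
$\operatorname{Re}(e_{\sigma_\alpha g}\overline{e_g})\ge-|F|^2/4$, we get
$\operatorname{Re}J_{\alpha,g}\ge-C(t^2\lambda^2+t/a)t^dI(t)$. Altogether,
\[
 \frac{tI'(t)}{I(t)}\ge-C\frac ta-C\sum_{\alpha,g}
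 \min\bigl\{|t\ip\alpha{g\xi}|^2,|t\ip\alpha{g\xi}|^{-1}\bigr\}.
\]
The integral of the right side against $dt/t$ over $(0,a/4)$ is bounded
independently of $z$ and $\xi$. Therefore
$\mathfrak m(z,s)\le C\mathfrak m(z,t)$ for $s\le t\le a/4$.

\step{Step 3: All scales.}
Let $x$ be regular, and let $a_1\le\dots\le a_q$ be its distances to the
walls. Put $a_0=0$ and $a_{q+1}=\infty$. Let $z_j$ be the projection of $x$
onto the intersection of the first $j$ walls, so that $|x-z_j|\le Ca_j$. Fix
a large constant $C'$. On the interval $[C'a_j,a_{j+1}/C']$, Step 2 at the
point $z_j$ gives $\mathfrak m(x,t)\asymp\mathfrak m(z_j,t)$, and hence
\[
 \mathfrak m(x,s)\le C\mathfrak m(x,t)\qquad(s\le t).
\]
On $[a_j/C',C'a_j]$ this inequality is trivial. These $2q+1$ intervals cover
$(0,\infty)$, so it holds for all $s\le t$.

Let $s\to0$ and take $t\ge|x|$. The Dunkl heat kernel satisfies
$h_\tau(\xi,\xi)\le C/\mu_k(B(\xi,\sqrt\tau))$ \cite[Theorem 4.1]{ADH}. Thus
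\[
 P(x)w(x)\le Ct^{-d}\int e^{-|y|^2/t^2}|E_k(iy,\xi)|^2d\mu_k(y)
 =Ct^{-d}h_{1/t^2}(\xi,\xi)\le C/w(\xi).
\]
This proves $|\Phi|\le C$.

\step{Step 4: The regularized weight.}
By homogeneity we may take $|\xi|=1$. By the positive integral
representation of the kernel \cite{Ros}, $e=E_k(i\cdot,\xi)$ is bounded and
has ordinary Fourier spectrum in $\overline B_1$. So $e=e*\psi$ for a fixed
Schwartz function $\psi$. For $T\ge1$ put $\omega=\min(T,\Omega_1^{1/2})$
and $M=\sup\omega|e|<\infty$. Since
$\omega(x)\le C\langle x-y\rangle^{\gamma_k}\omega(y)$, we have
$\omega|\nabla e|\le CM$. For $0<s\le1$, every point lies within $s$ of a
point where $\delta\ge cs$, and there $\Omega_1\le C_sw$. By Step 3,
\[
 M\le CsM+C_sw(\xi)^{-1/2}.
\]
Fix $s$ small and let $T\to\infty$. \qed

\begin{thebibliography}{99}
\bibitem{ADH} J.-Ph. Anker, J. Dziuba\'nski and A. Hejna, Harmonic
functions, conjugate harmonic functions and the Hardy space $H^1$ in the
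rational Dunkl setting, \emph{J. Fourier Anal. Appl.} 25 (2019), 2356--2418.
\bibitem{BG} Yu. Brudnyi and M. Ganzburg, On an extremal problem for
polynomials in $n$ variables, \emph{Math. USSR-Izv.} 7 (1973), 345--356.
\bibitem{CLWW} D.-C. Chang, J. Li, C. Wen and L. Wu, Non-radial Dunkl
multipliers at the $L^2$-Sobolev threshold, arXiv:2609.14298.
\bibitem{Cohen} A. Cohen, Fractal uncertainty in higher dimensions,
\emph{Ann. of Math.} 202 (2025), 265--307.
\bibitem{deJ} M. de Jeu, Paley--Wiener theorems for the Dunkl transform,
\emph{Trans. Amer. Math. Soc.} 358 (2006), 4225--4250.
\bibitem{DH} J. Dziuba\'nski and A. Hejna, H\"ormander's multiplier theorem
for the Dunkl transform, \emph{J. Funct. Anal.} 277 (2019), 2133--2159.
\bibitem{GJ} S. Ghobber and P. Jaming, The Logvinenko--Sereda theorem for
the Fourier--Bessel transform, arXiv:1205.2268.
\bibitem{JM} B. Jaye and M. Mitkovski, Quantitative uniqueness properties
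for $L^2$ functions with fast decaying, or sparsely supported, Fourier
transform, arXiv:1808.02149.
\bibitem{JS} B. Jaye and R. Sethi, A high-frequency uncertainty principle
for the Fourier--Bessel transform, arXiv:2509.25500.
\bibitem{Koosis} P. Koosis, \emph{The Logarithmic Integral I}, Cambridge
University Press, 1988.
\bibitem{Kov} O. Kovrijkine, Some results related to the Logvinenko--Sereda
theorem, \emph{Proc. Amer. Math. Soc.} 129 (2001), 3037--3047.
\bibitem{Lan} L. Langen, Uniform bounds on the Dunkl kernel,
arXiv:2607.02176.
\bibitem{LS} V. N. Logvinenko and Yu. F. Sereda, Equivalent norms in spaces
of entire functions of exponential type, \emph{Teor. Funktsii Funktsional.
Anal. i Prilozhen.} 20 (1974), 102--111.
\bibitem{Naz} F. Nazarov, Local estimates for exponential polynomials and
their applications to inequalities of the uncertainty principle type,
\emph{Algebra i Analiz} 5 (1993), 3--66.
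\bibitem{NSV} F. Nazarov, M. Sodin and A. Volberg, Lower bounds for
quasianalytic functions I, \emph{Math. Scand.} 95 (2004), 59--79.
\bibitem{Ros} M. R\"osler, Dunkl operators: theory and applications, in
\emph{Lecture Notes in Math.} 1817, Springer, 2003, 93--135.
\bibitem{RdJ} M. R\"osler and M. de Jeu, Asymptotic analysis for the Dunkl
kernel, \emph{J. Approx. Theory} 119 (2002), 110--126.
\bibitem{ZD} X. Zhao and Z. Duan, Center-uniform uncertainty for the Dunkl
transform and a fractal uncertainty principle, arXiv:2611.38829.
\bibitem{ZWD} X. Zhao, L. Wei and Z. Duan, Observability inequalities and
the Logvinenko--Sereda theorem for the Dunkl transform, arXiv:2609.28993.
\end{thebibliography}
\end{document}
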